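\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,bm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sM}{{\mathcal M}}
\newcommand{\bL}{{\mathbf L}}
\newcommand{\bmm}{{\mathbf m}}
\newcommand{\bt}{{\mathbf t}}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bz}{{\mathbf 0}}

\begin{document}

\title[Recursions for top intersections in $\mathcal M_g$]{A short proof of the Liu--Xu recursions for top intersections in the tautological ring of $\mathcal M_g$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the recursions of Liu and Xu in $R^{g-2}(\mathcal M_g)$, together with their convolution-type relation, are Euler's identity for the powers of one explicit series. We also prove that the constants in these recursions are positive, as Liu and Xu predicted.
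\end{abstract}
\maketitle

\section{Introduction}

Let $\sM_g$ be the moduli space of smooth complex curves of genus $g$, and let $\pi:\sM_{g,1}\to\sM_g$ be the universal curve, with cotangent class $\psi$. The classes
$$\kappa_i=\pi_*(\psi^{i+1}),\qquad \kappa_0=2g-2,$$
generate a subring $R^*(\sM_g)$ of the rational Chow ring, called the tautological ring. We assume $g\geq3$ throughout.

\subsection{Faber's formula}
By results of Looijenga \cite{Lo} and Faber \cite{Fa}, the ring $R^*(\sM_g)$ vanishes above degree $g-2$, and $\kappa_{g-2}$ is a basis of $R^{g-2}(\sM_g)$. Faber conjectured that the ring is Gorenstein, which Pixton \cite{Pi} has recently disproved for $g=25$. Faber also conjectured the proportionalities in top degree, and these are a theorem: if $d_1,\dots,d_n\geq0$ have sum $g-2$, then
\begin{equation}\label{eqfaber}
\sum_{\sigma\in S_n}\ \prod_{c\text{ cycle of }\sigma}\kappa_{\sum_{j\in c}d_j}
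=\frac{(2g-3+n)!}{(2g-2)!!\prod_{j=1}^n(2d_j+1)!!}\,\kappa_{g-2}.
\end{equation}
The first proof combined the work of Getzler--Pandharipande \cite{GP} and Givental \cite{Gi}. Later proofs include \cite{LX2, BS, GZ, BSS}. The formula is often stated for $d_j>0$ only. The two forms are equivalent, because appending $d_{n+1}=0$ multiplies both sides by $2g-2+n$.

The left side of \eqref{eqfaber} mixes many monomials. Liu and Xu \cite{LX} started from this formula and obtained recursions for a single monomial in the $\kappa$ classes. Our purpose is to give a short proof of their results.

\subsection{The recursions}
Let $N^\infty$ be the set of finitely supported sequences $\bmm=(m(1),m(2),\dots)$ of nonnegative integers, and let $\bm\delta_k$ be its $k$-th unit vector. Put
$$|\bmm|=\sum_i i\,m(i),\quad \|\bmm\|=\sum_i m(i),\quad \bmm!=\prod_i m(i)!,\quad \kappa(\bmm)=\prod_i\kappa_i^{m(i)},$$
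and $\binom{\bmm}{\bL}=\bmm!/(\bL!\,(\bmm-\bL)!)$. For variables $t_1,t_2,\dots$ write $\bt^{\bmm}=\prod_i t_i^{m(i)}$. The constants $\beta_\bL$, $C_\bL$, $D_{g,\bL}$ of \cite{LX} are defined by
\begin{gather}
W=\sum_{\bL}\frac{(-1)^{\|\bL\|}\,\bt^\bL}{\bL!\,(2|\bL|+1)!!},\qquad
\frac1W=\sum_\bL\beta_\bL\bt^\bL,\label{eqW}\\
C_\bL=\sum_{\be+\bff=\bL}2|\be|\,\beta_\be\,\frac{(-1)^{\|\bff\|}}{\bff!\,(2|\bff|+1)!!}\qquad(\bL\neq\bz),\label{eqC}\\
D_{g,\bL}=-\frac1{\bL!}+\frac{2g-1}{2(g-2)}\sum_{\substack{\be+\bff=\bL\\ \be\neq\bz}}\frac{(2|\be|+1)!!\,C_\be}{\bff!}.\label{eqD}
\end{gather}

The main theorem is the following recursion on the number of $\kappa$ factors \cite[Theorem 1.1, equivalently Theorem 3.8]{LX}.

\begin{theorem}[Liu--Xu]\label{main}
Put $A_{g,\bL}=\bL!\,D_{g,\bL}$. For every $\bmm\in N^\infty$ with $|\bmm|=g-2$, one has in $R^{g-2}(\sM_g)$
\begin{equation}\label{eqmain}
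(\|\bmm\|-1)\,\kappa(\bmm)=\sum_{\substack{\bL+\bL'=\bmm\\ \|\bL\|\geq2}}A_{g,\bL}\binom{\bmm}{\bL}\kappa(\bL'+\bm\delta_{|\bL|}).
\end{equation}
\end{theorem}

The same proof gives their convolution-type relation \cite[Theorem 1.2]{LX}.

\begin{theorem}[Liu--Xu]\label{conv}
With $B_{2j}$ denoting the Bernoulli numbers, put
\begin{equation}\label{eqDk}
D_{g,k}=\frac{3}{2(g-2)\,k!}+\frac{2g-1}{2(g-2)}\sum_{j=0}^k\frac{(2j+1)(-1)^{j+1}2^{2j}B_{2j}}{j!\,(k-j)!}.
\end{equation}
Then
\begin{equation}\label{eqconv}
\sum_{i=0}^{g-2}D_{g,g-2-i}\frac{\kappa_1^i\kappa_{g-2-i}}{i!}=0\quad\text{in }R^{g-2}(\sM_g).
\end{equation}
\end{theorem}

As in \cite{LX}, we take Faber's formula \eqref{eqfaber} as known. The proof in \cite{LX} uses, in addition, Hodge integrals with marked points, a Virasoro-type recursion for mixed $\psi$ and $\kappa$ integrals from \cite{LX1}, and a dilaton equation with $\kappa$ classes. It then removes the marked points through a chain of convolution identities. None of this is needed here. We sum \eqref{eqfaber} by the binomial theorem, which produces powers of $W$. Both theorems then express the fact that the Euler operator acts as $g-2$ on the part of $W^{1-2g}$ of weight $g-2$.

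The substitution $u=1-e^{-T}$ underlying Section \ref{secgen} is the standard passage between $\psi$ and $\kappa$ classes, due to Kaufmann--Manin--Zagier \cite{KMZ} and Manin--Zograf \cite{MZ}. One-variable summations of Faber's formula into negative powers of $\sinh$ occur in Zhou's proof of the Faber--Zagier formula for $\kappa_1^{g-2}$ \cite[Lemma 4.6]{LX}, and in the work of Blot--Rossi--Sauvaget \cite{BRS}. We perform this summation in all the variables and identify the recursion with one of its first variations.

Theorem \ref{main} is proved in Sections \ref{secgen} and \ref{secrec}, where we also recover the other recursion of Liu and Xu \cite[Theorem 3.6]{LX}. Section \ref{secconv} treats Theorem \ref{conv}. Section \ref{secpos}, on which these proofs do not depend, establishes the positivity left open in \cite[Remark 3.9]{LX}.

\vskip 30pt
\section{A generating function for Faber's formula}\label{secgen}

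We work with formal power series in $\epsilon,t_1,t_2,\dots$, where $t_i$ has weight $i$ and $\epsilon$ has weight $0$. Let $[f]_d$ be the part of $f$ of weight $d$. For a series $f$ with rational coefficients, put
$$K(f)=\sum_{d\geq0}\kappa_d\,[f]_d,\qquad
\ell(f)=\sum_{d\geq0}\frac{[f]_d}{(2d+1)!!},\qquad
Ef=\sum_{d\geq0}d\,[f]_d.$$
The Euler operator $E=\sum_i i\,t_i\,\partial/\partial t_i$ is a derivation. For $T=t_1+t_2+\cdots$ we have
$$e^{T}=\sum_\bL\frac{\bt^\bL}{\bL!},\qquad
e^{K(T)}=\sum_\bL\frac{\kappa(\bL)\,\bt^\bL}{\bL!},\qquad
\ell(e^{-T})=W.$$
Finally, set
$$\eta=\frac{(2g-3)!}{(2g-2)!!}\,\kappa_{g-2}=\frac{(2g-3)!!}{2g-2}\,\kappa_{g-2}.$$

\begin{lemma}\label{gen}
For every $h\in\mathbb Q[[t_1,t_2,\dots]]$,
\begin{align}
\big[e^{K(T)}\big]_{g-2}&=\eta\,\big[W^{2-2g}\big]_{g-2},\label{eqgen0}\\
\big[K(he^T)\,e^{K(T)}\big]_{g-2}&=(2g-2)\,\eta\,\big[\ell(h)\,W^{1-2g}\big]_{g-2}.\label{eqgen1}
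\end{align}
\end{lemma}

\begin{proof}
Let $u\in\mathbb Q[[\epsilon,t_1,t_2,\dots]]$ have zero constant term. Multiply \eqref{eqfaber} by $[u]_{d_1}\cdots[u]_{d_n}/n!$, and sum over all $n$ and all $d_1+\dots+d_n=g-2$.

On the left, a cycle of length $r$ contributes the factor $K(u^r)$. There are $n!/\prod_r r^{a_r}a_r!$ permutations in $S_n$ having $a_r$ cycles of length $r$ for each $r$. Hence the left side is the weight $g-2$ part of
$$\prod_{r\geq1}\sum_{a\geq0}\frac{K(u^r)^a}{r^a\,a!}=\exp K\big(-\log(1-u)\big).$$
The right side is the weight $g-2$ part of
$$\eta\sum_{n\geq0}\binom{2g-3+n}{n}\ell(u)^n=\eta\,\big(\ell(1-u)\big)^{2-2g}.$$

Now take $1-u=e^{-T}-\epsilon h$. Then
$$-\log(1-u)=T+\epsilon\,he^T+O(\epsilon^2),\qquad \ell(1-u)=W-\epsilon\,\ell(h).$$
The coefficients of $\epsilon^0$ and $\epsilon^1$ give \eqref{eqgen0} and \eqref{eqgen1}.
\end{proof}

\vskip 30pt
\section{Recursions for top intersections in $R^{g-2}(\sM_g)$}\label{secrec}

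\begin{proof}[Proof of Theorem \ref{main}]
In terms of series, definition \eqref{eqC} reads
\begin{equation}\label{eqCgen}
\sum_{\bL\neq\bz}C_\bL\bt^\bL=2W\,E\Big(\frac1W\Big)=-2\,\frac{EW}{W},
\end{equation}
and definition \eqref{eqD} reads
$$\sum_\bL D_{g,\bL}\bt^\bL=he^T,\qquad
h=-1+\frac{2g-1}{2(g-2)}\sum_{\bL\neq\bz}(2|\bL|+1)!!\,C_\bL\bt^\bL.$$
The operator $\ell$ cancels the double factorials in $h$. By \eqref{eqCgen},
$$\ell(h)\,W^{1-2g}=\Big(-1-\frac{2g-1}{g-2}\,\frac{EW}{W}\Big)W^{1-2g}
=\Big(\frac{E}{g-2}-1\Big)W^{1-2g}.$$
This series has no terms of weight $g-2$, so the left side of \eqref{eqgen1} vanishes. Its coefficient of $\bt^\bmm$, for $|\bmm|=g-2$, gives
\begin{equation}\label{eqkey}
\sum_{\bL+\bL'=\bmm}D_{g,\bL}\,\frac{\kappa_{|\bL|}\,\kappa(\bL')}{\bL'!}=0.
\end{equation}

Multiply \eqref{eqkey} by $\bmm!$. The terms with $\|\bL\|\geq2$ form the right side of \eqref{eqmain}. For the other terms, the definitions give
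$$D_{g,\bz}=-1,\qquad C_{\bm\delta_k}=\frac{2k}{(2k+1)!!},\qquad D_{g,\bm\delta_k}=-1+\frac{(2g-1)k}{g-2}.$$
Since $\kappa_0=2g-2$ and $\sum_k k\,m(k)=g-2$, the terms with $\|\bL\|\leq1$ add up to
$$\big(-(2g-2)-\|\bmm\|+(2g-1)\big)\kappa(\bmm)=(1-\|\bmm\|)\,\kappa(\bmm).$$
This proves \eqref{eqmain}.
\end{proof}

\begin{example}
For $g=5$, definition \eqref{eqD} gives $A_{5,\bm\delta_1+\bm\delta_2}=20$, $A_{5,2\bm\delta_1}=9$ and $A_{5,3\bm\delta_1}=36$. Thus $\kappa_1\kappa_2=20\kappa_3$ and $2\kappa_1^3=27\kappa_1\kappa_2+36\kappa_3$. It follows that $\kappa_1^3=288\kappa_3$, in agreement with \cite{Fa}.
\end{example}

We turn to the other recursion of Liu and Xu, which runs through all weights. Lemma \ref{gen} supplies its solution in closed form.

\begin{theorem}\label{second}
Define $F_g(\bmm)$ by $\sum_\bmm F_g(\bmm)\bt^\bmm=W^{2-2g}$. Then $F_g(\bz)=1$, and for every $\bmm\in N^\infty$,
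$$|\bmm|\,F_g(\bmm)=(g-1)\sum_{\substack{\bL+\bL'=\bmm\\ \bL\neq\bz}}C_\bL F_g(\bL').$$
If $|\bmm|=g-2$, then
$$\kappa(\bmm)=\frac{(2g-3)!!\,\bmm!\,F_g(\bmm)}{2g-2}\,\kappa_{g-2}.$$
\end{theorem}

\begin{proof}
By \eqref{eqCgen}, the recursion is the coefficient of $\bt^\bmm$ in
$$E(W^{2-2g})=(g-1)\Big(-2\,\frac{EW}{W}\Big)W^{2-2g}.$$
The last assertion is \eqref{eqgen0}.
\end{proof}

\begin{remark}
Our $F_g(\bmm)$ agree with those of \cite{LX} below top weight as well. There they are the coefficients of $W\cdot\sum_\bmm F_{g,1}(\bmm)\bt^\bmm$, where $F_{g,1}(\bmm)$ is determined, for $a=g-2-|\bmm|\geq0$, by
$$\pi_*\Big(\psi^{a+1}\prod_i\frac{(\pi^*\kappa_i+\psi^i)^{m(i)}}{m(i)!}\Big)
=\frac{(2g-3)!!}{(2a+1)!!}\,F_{g,1}(\bmm)\,\kappa_{g-2}.$$
By the projection formula, the left side is the coefficient of $t_1^a\bt^\bmm$ in $K(t_1^ae^T)e^{K(T)}$. Hence \eqref{eqgen1} with $h=t_1^a$ shows that $F_{g,1}(\bmm)$ is the coefficient of $\bt^\bmm$ in $W^{1-2g}$. Multiplying by $W$ gives the claim.
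\end{remark}

\vskip 30pt
\section{Proof of Theorem \ref{conv}}\label{secconv}

Relation \eqref{eqconv} is the case $\bmm=(g-2)\bm\delta_1$ of \eqref{eqkey}, once we know that $D_{g,k\bm\delta_1}$ is given by \eqref{eqDk}. Set $t_1=x^2/2$ and $t_i=0$ for $i\geq2$. Then $W=\sin x/x$ and $2E=x\,d/dx$, so \eqref{eqCgen} becomes
$$\sum_{j\geq1}C_{j\bm\delta_1}\frac{x^{2j}}{2^j}=1-x\cot x=\sum_{j\geq1}\frac{(-1)^{j+1}2^{2j}B_{2j}}{(2j)!}\,x^{2j}.$$
Using $(2j)!=2^j\,j!\,(2j-1)!!$ and substituting in \eqref{eqD}, we obtain
$$D_{g,k\bm\delta_1}=-\frac1{k!}+\frac{2g-1}{2(g-2)}\sum_{j=1}^k\frac{(2j+1)(-1)^{j+1}2^{2j}B_{2j}}{j!\,(k-j)!}.$$
This equals \eqref{eqDk}, where the first term and the term $j=0$ add up to $-1/k!$. \qed

\vskip 30pt
\section{Positivity of the constants}\label{secpos}

For integers $a\geq-1$, with the convention $(-1)!!=1$, put
$$W_a=\sum_\bL\frac{(-1)^{\|\bL\|}\,\bt^\bL}{\bL!\,(2|\bL|+2a+1)!!}.$$
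Then $W_0=W$, and the coefficients of $1/W_{-1}$ are the constants $\gamma_\bL$ of \cite{LX}. The following statement was suggested on numerical grounds in \cite[Remark 3.9]{LX}. We prove it by the Euler--Gauss recurrence method for continued fractions; see \cite{PSZ} for an account of that method.

\begin{proposition}
We have $\beta_\bL>0$ and $\gamma_\bL>0$ for all $\bL$. We have $C_\bL>0$ and $D_{g,\bL}>0$ for all $\bL\neq\bz$.
\end{proposition}

\begin{proof}
Comparing coefficients gives $\partial W_a/\partial t_k=-W_{a+k}$ for $a\geq-1$, and
$$W_{a-1}=(2a+1+2E)W_a=(2a+1)W_a-2\sum_{k\geq1}k\,t_kW_{a+k}\qquad(a\geq0).$$
The ratios $Q_a=W_a/W_{a-1}$, $a\geq0$, therefore satisfy
\begin{equation}\label{eqcf}
Q_a=\frac{1}{2a+1-2\sum_{k\geq1}k\,t_k\,Q_{a+1}\cdots Q_{a+k}}.
\end{equation}
Expand the right side as a geometric series. Induction on the weight, for all $a$ at once, shows that the coefficients of $Q_a$ are nonnegative. The constant terms $1/(2a+1)$ are positive. Keeping only the constant terms of the $Q$'s on the right of \eqref{eqcf} already produces every monomial. Hence all coefficients of all $Q_a$ are positive.

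Now \eqref{eqCgen} and the formula for $\partial W_a/\partial t_k$ give
$$\sum_{\bL\neq\bz}C_\bL\bt^\bL=2\sum_{k\geq1}k\,t_k\,Q_1\cdots Q_k,\qquad
\frac{\partial}{\partial t_k}\frac1{W_a}=Q_{a+1}\cdots Q_{a+k}\,\frac1{W_a}.$$
The first identity proves $C_\bL>0$. The second, for $a=0$ and $a=-1$, proves $\beta_\bL>0$ and $\gamma_\bL>0$ by induction on $|\bL|$, starting from $\beta_\bz=\gamma_\bz=1$. Finally, keeping only the terms $\be=\bm\delta_k$ of the sum in \eqref{eqD}, we find
$$\bL!\,D_{g,\bL}\geq-1+\frac{2g-1}{g-2}\,|\bL|>0\qquad(\bL\neq\bz).$$
This finishes the proof.
\end{proof}

\end{document}
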